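\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\R{\mathbb R}\def\C{\mathbb C}\def\Ha{\mathbb H}\def\DD{\mathbb D}\def\FF{\mathbb F}
\def\V{\mathsf V}\def\W{\mathsf W}\def\U{\mathsf U}\def\B{\mathcal B}
\def\G{\mathrm G}\def\Sg{\mathrm S}\def\T{\mathrm T}\def\K{\mathrm K}
\def\Lg{\mathrm L}\def\Ng{\mathrm N}
\def\GL{\mathrm{GL}}\def\Sp{\mathrm{Sp}}\def\Og{\mathrm O}\def\Ug{\mathrm U}
\def\s{\mathfrak s}\def\n{\mathfrak n}\def\m{\mathfrak m}
\def\fa{\mathfrak a}\def\fl{\mathfrak l}\def\ft{\mathfrak t}\def\fc{\mathfrak c}
\def\ev{{\overline 0}}\def\od{{\overline 1}}
\def\so{\mathfrak s_{\overline 0}}\def\sd{\mathfrak s_{\overline 1}}
\def\hs{\mathfrak h_{\overline 1}}\def\hr{\mathfrak h_{\overline 1}^{reg}}
\def\eps{\varepsilon}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\vol}{vol}
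\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{\textsf{Theorem}}
\newtheorem{pro}[thm]{\textsf{Proposition}}
\newtheorem{lem}[thm]{\textsf{Lemma}}
\newtheorem{cor}[thm]{\textsf{Corollary}}
\theoremstyle{definition}
\newtheorem*{exa}{\textsf{Example}}

\title[Orbital integrals and symplectic volume]{Orbital integrals for a real reductive dual pair\\ via symplectic volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the estimate of McKee, Pasquale and Przebinda for orbital integrals on the symplectic space of a real reductive dual pair. An elementary bound for Liouville measures replaces the theorems of Harish-Chandra and Rossmann used in their argument. The estimate is false as stated for some pairs, such as $(\GL_1(\R),\GL_2(\R))$. We prove a corrected estimate for all Cartan subspaces, which implies the original one in every case where that is true. We also give short proofs of the density of the almost semisimple elements and of the Weyl Harish-Chandra formula.
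\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $(\G,\G')$ be an irreducible real reductive dual pair acting on a symplectic space $\W$. Following \cite{P}, one can realize $\W$ as the odd part $\sd$ of a Lie superalgebra whose even part $\so$ is the Lie algebra of $\Sg=\G\times\G'$. McKee, Pasquale and Przebinda \cite{MPP} decompose the Lebesgue measure of $\W$ into normalized orbital integrals, indexed by the regular elements of the Cartan subspaces $\hs\subseteq\sd$. Their main result, \cite[Theorem 26]{MPP}, bounds these integrals for rapidly decreasing functions. It is the inequality \eqref{original} below.

The difficult case is that of an elliptic Cartan subspace. In \cite{MPP} it is transferred to singular orbits in $\so$, whose integrals are written as limits of derivatives of regular orbital integrals. This requires Harish-Chandra's bounds for all such derivatives \cite{HC} and his limit formula. For odd orthogonal groups it also requires Rossmann's limit formula \cite{R} and the Springer correspondence. The later article \cite{MPP2} estimates derivatives when one member of the pair is compact. We know of no other proof for general pairs.

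Our proof uses none of these results. The normalizing factor of an orbital integral is exactly the density of a Liouville measure on an orbit in $\so$. The moment map $w\mapsto w^2$ pulls the symplectic form of that orbit back to the symplectic form of $\W$, which has constant coefficients. After choosing a semialgebraic section of the moment map, we can therefore bound the Liouville measure by volumes of coordinate projections of a ball, counted with bounded multiplicity. This is Lemma \ref{volume}. It holds uniformly for all orbits, so neither singular elements nor odd orthogonal groups need a separate argument.

The inequality \eqref{original} cannot be proved in its stated generality, because it is sometimes false. The descent formula \cite[Corollary 25]{MPP} omits a character of the Levi subgroup. With this character restored we obtain Theorem \ref{main}, which holds for every Cartan subspace and whose singular factors are sharp. Corollary \ref{exact} determines exactly when \eqref{original} is true and proves it in all those cases. They include all elliptic Cartan subspaces, and all Cartan subspaces for pairs whose members have equal size. The qualitative conclusion of \cite{MPP}, rapid decay with at most logarithmic singularities, is always true.

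We keep from \cite{MPP} the reduction to a Levi subgroup, which goes back to \cite{HC}. The property of the moment map that we use is classical, see \cite{KKS}. Bounding a volume by counting points in fibers of projections is the usual Cauchy--Crofton argument \cite{YC}. Katz and Rogers \cite{KR} combine such a count with a semialgebraic section in their work on the Kakeya problem.

Section \ref{sec:cartan} sets up the notation and gives a counterexample to \eqref{original}. Section \ref{sec:elliptic} settles the elliptic case and section \ref{sec:general} the general one. Section \ref{sec:weyl}, which is not needed for the estimate, reproves the density theorem and the integration formula of \cite{MPP}. The linear algebra of Cartan subspaces is verified in Appendix A, so that no result of \cite{MPP} is assumed.

\section{Cartan subspaces and their orbital integrals}\label{sec:cartan}

Let $\V=\V_\ev\oplus\V_\od$ be a graded vector space over $\DD=\R$, $\C$ or $\Ha$, with $d=\dim_\DD\V_\ev$ and $d'=\dim_\DD\V_\od$. Let $\eps$ be $1$ on $\V_\ev$ and $-1$ on $\V_\od$. Traces and determinants are taken over $\R$. Eigenvalues are counted on the complexification if $\DD=\R$, and on the underlying complex space otherwise.

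For a pair of type II, $\Sg=\GL(\V_\ev)\times\GL(\V_\od)$ and $\s=\End(\V)$. For a pair of type I, $\DD$ has an involution, and $\V$ carries the orthogonal sum of a non-degenerate hermitian form on $\V_\ev$ and a non-degenerate skew-hermitian form on $\V_\od$. Define $a^*$ by $(au,v)=(u,a^*v)$. Then $\Sg$ is the group of even isometries, $\so$ consists of the even $a$ with $a^*=-a$, and $\sd$ of the odd $w$ with $w^*=\eps w$. The pair is ortho-symplectic if the involution of $\DD$ is trivial. We write $\Sg(\V')$ and $\s(\V')$ for the objects attached to a graded direct summand $\V'$.

The group $\Sg$ acts by conjugation, denoted $g.w$, and centralizers are written as upper indices. On odd elements the bracket is $\{w,w'\}=ww'+w'w$. The invariant form $\langle a,b\rangle=\tr(\eps ab)$ is non-degenerate, symmetric on $\so$ and symplectic on $\sd=\W$. It satisfies
\begin{equation}\label{invariance}
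\langle[a,w],w'\rangle=\langle a,\{w,w'\}\rangle\qquad(a\in\so,\ w,w'\in\sd).
\end{equation}

A nonzero semisimple $\xi\in\sd$ is \emph{regular} if its orbit has the largest dimension among the semisimple orbits. As in \cite{MPP}, we leave out the pairs $(\Og_1,\Sp_{2k})$, which have no such element. The \emph{Cartan subspace} $\hs$ defined by $\xi$ is its double anticommutant in $\sd$. We write $\hr$ for the set of its regular elements and $\hs^2$ for the span of $\{\hs,\hs\}$.

Put $\V^0=\ker\xi$, $\V^+=\xi\V$, $\U=\V^+_\ev$ and $X=\xi^2|_\U$. We use $\xi$ to identify $\V^+_\od$ with $\U$. Let $\B$ be the commutant of $X$ in $\End(\U)$, acting diagonally on $\V^+=\U\oplus\U$ and by zero on $\V^0$. Let $\T=\B^\times$ in type II and $\T=\{b\in\B:b^*b=1\}$ in type I, with Lie algebra $\ft$. The following description is known from \cite{P,MPP}. A direct proof is in Appendix A.

\begin{pro}\label{structure}
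\textup{(a)} Either $\sd(\V^0)=0$, or $\Sg(\V^0)=\Og_1\times\Sp_{2k}(\DD)$ and $\sd(\V^0)=\DD^{2k}$.

\textup{(b)} The eigenvalues of $X$ are simple, so $\B$ is a product of fields. Moreover $\hs=\B\xi\cap\sd$ and $\hs^2=\ft$.

\textup{(c)} An element $x\in\hs$ is regular if and only if the eigenvalues of $x^2|_\U$ are simple and nonzero. In that case $\s^{x^2}=\s^\ft$ and
\[
\Sg^x=\Sg^{\hs}=\Sg(\V^0)\times\diag\T,\qquad \Sg^{x^2}=\Sg(\V^0)\times\T\times\T.
\]
\end{pro}

Fix a small $y_0\in\sd(\V^0)$, nonzero if that space is nonzero. By (a), $y_0$ is nilpotent, its $\Sg(\V^0)$-orbit has full measure in $\sd(\V^0)$, and $\pm y_0$ are the only elements of that space with square $y_0^2$. For $x\in\hr$ put $w=x+y_0$. This is a Jordan decomposition, so the groups
\begin{equation}\label{stabilizers}
\Sg^w=\Sg(\V^0)^{y_0}\times\diag\T,\qquad \Sg^{w^2}=\Sg(\V^0)^{y_0^2}\times\T\times\T
\end{equation}
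do not depend on $x$. Let $\pi(x)=|\det(\ad x^2)_{\so/\so^\ft}|^{1/2}$, which is $|\pi_{\so/\hs^2}(x^2)|$ in the notation of \cite{MPP}. The normalized orbital integral of a Borel function $\phi\ge0$ is
\begin{equation}\label{F}
F_\phi(x)=\pi(x)\int_{\Sg/\Sg^{\hs}}\int_{\sd(\V^0)}\phi(g.(x+y))\,dy\,dg=\pi(x)\int_{\Sg/\Sg^w}\phi(g.w)\,dg,
\end{equation}
with invariant measures independent of $x$. We write $F_N$ when $\phi=(1+|\cdot|)^{-N}$. The estimates below do not depend on the choice of norms, and we use only Euclidean and operator norms. The letters $c$ and $C$ denote positive constants independent of $x$.

Next we describe the Levi subgroup attached to $\hs$. In type II let $\FF_1,\dots,\FF_{n+m}$ be the field factors of $\B$. In type I the involution $*$ permutes the factors, and we let $\FF_1,\dots,\FF_{n+m}$ represent the orbits of length two. A factor preserved by $*$ contains a nonzero component of $X=-X^*$. It is thus $\C$ with complex conjugation, and it contributes a circle to $\T$. In both types
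\[
\T=\T_0\times\FF_1^\times\times\dots\times\FF_{n+m}^\times,\qquad\text{with $\T_0$ compact.}
\]
Put $\V^i=\FF_i\V$, $\U^i=\FF_i\U$ and, in type I, $\V^{-i}=\FF_i^*\V$. Let $\V^e\supseteq\V^0$ be the remaining summand of $\V$. The field $\FF_i$ is its own commutant in $\End(\U^i)$. So we may number the factors in such a way that $\End(\U^i)=\DD$ for $i\le n$, while $\End(\U^i)=\mathrm M_2(\R)$ and $\FF_i=\C$ for $i>n$.

The split part $\fa$ of $\ft$ consists of the elements with real eigenvalues. These act by real scalars on the $\V^{\pm i}$ and by zero on $\V^e$. Hence the centralizers of $\fa$ in $\s$ and $\Sg$ are $\fl=\bigoplus_{i=0}^{n+m}\fl_i$ and $\Lg=\prod_{i=0}^{n+m}\Lg_i$, where
\[
\fl_0=\s(\V^e),\quad\Lg_0=\Sg(\V^e),\qquad\fl_i=\End(\V^i),\quad\Lg_i=\GL(\U^i)\times\GL(\U^i)\quad(i\ge1).
\]
We call $\hs$ \emph{elliptic} if $\fa=0$, that is, if $\Lg_0=\Sg$. Let $x_i$ and $w_i$ be the components of $x$ and $w$ in $\fl_i$, and let $\pi_i$ be the analog of $\pi$ for $\fl_i$. Let $\n$ be the sum of the positive root spaces of $\fa$ in $\s$. Opposite root spaces are dual to each other. Therefore, for any choice of positive roots,
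\begin{equation}\label{Delta}
\pi(x)=\Delta(x)^2\prod_{i=0}^{n+m}\pi_i(x),\qquad\text{where }\Delta(x)=|\det(\ad x^2)_{\n_\ev}|^{1/2}.
\end{equation}

Let $I_M(t)=t^{-M}$ for $t\ge1$ and $I_M(t)=1-M\ln t$ for $0<t\le1$. Theorem 26 of \cite{MPP} asserts that for each $M$ there are $N$ and $C$ such that, on $\hr$,
\begin{equation}\label{original}
F_N(x)\le C\,\Delta(x)\,(1+|x_0|)^{-M}\prod_{i=1}^nI_M(|x_i|)\prod_{i=n+1}^{n+m}(1+|x_i|)^{-M}.
\end{equation}
We read this with $M>0$, since $I_0=1$ lacks the intended logarithm.

\begin{exa}
For $(\GL_1(\R),\GL_2(\R))$ we have $\sd=\R^2\times\R^2$, and $\hs$ consists of the elements $x=(te_1,te_1)$. The orbit of $x$ is the quadric $u\cdot v=t^2$. Also $\pi(x)=t^2$ and $\Delta(x)=|t|$. With $\phi=(1+|\cdot|)^{-N}$,
\[
F_N(x)=t^2\int\phi(tu,tv)\,\delta(u\cdot v-1)\,du\,dv=\int\phi(u,v)\,\delta(u\cdot v-t^2)\,du\,dv.
\]
Restricting to $1\le u_1\le2$ and $|u_2|,|v_2|\le1$, and solving for $v_1$, we see that this stays above a positive constant as $t\to0$. The right hand side of \eqref{original} is $O(|t|\ln|t|^{-1})$. So \eqref{original} fails for every $N$.
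\end{exa}

\section{Liouville measures and elliptic orbital integrals}\label{sec:elliptic}

We use three textbook properties of semialgebraic sets, see \cite[Chapters 2, 3, 6 and 7]{D}.
\begin{enumerate}
\item[(S1)] The image of a semialgebraic set $A$ under a coordinate projection is semialgebraic, and the projection has a semialgebraic section from this image into $A$.
\item[(S2)] The domain of a semialgebraic map is a finite union of $C^1$ submanifolds on each of which the map is $C^1$.
\item[(S3)] If $A\subseteq\R^p\times\R^q$ is semialgebraic, the number of connected components of $\{b:(a,b)\in A\}$ is bounded independently of $a\in\R^p$.
\end{enumerate}
An $\Sg$-orbit in $\so$ carries the symplectic form $\Omega_Y([a,Y],[b,Y])=\langle Y,[a,b]\rangle$. If the orbit has dimension $2k$, its Liouville measure is $\beta=|\Omega^k|/k!$.

\begin{lem}\label{volume}
The Liouville measure of the subset
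\[
A_w=\{v^2:v\in\Sg.w,\ |v|\le1\}
\]
of the orbit $\Sg.w^2$ is bounded independently of $w\in\sd$.
\end{lem}
\begin{proof}
Let $\omega$ be the symplectic form of $\sd$. By \eqref{invariance},
\[
\omega([a,v],[b,v])=\langle a,[b,v^2]\rangle=\langle v^2,[a,b]\rangle\qquad(a,b\in\so,\ v\in\sd).
\]
So the square map $\Sg.w\to\Sg.w^2$ pulls $\Omega$ back to the restriction of $\omega$.

Apply (S1) to the semialgebraic set of all $(w,Y,v)$ with $v\in\Sg.w$, $|v|\le1$ and $v^2=Y$. We obtain maps $f_w:A_w\to\Sg.w$ with $f_w(Y)^2=Y$ and $|f_w(Y)|\le1$, such that $f_w(Y)$ is semialgebraic in $(w,Y)$. Fix $w$ and let $2k=\dim\Sg.w^2$. By (S2), after removing a null set from $A_w$ we are left with an open subset $A'$ of the orbit on which $f_w$ is $C^1$. Since $f_w$ is a section of the square map, $\Omega=f_w^*\omega$ on $A'$.

Choose linear coordinates with $\omega=\sum dp_j\wedge dq_j$. For a set $J$ of $k$ indices, let $P_J:\sd\to\R^{2k}$ retain the $p_j,q_j$ with $j\in J$. Then $\omega^k/k!=\sum_JP_J^*\vol$. By the change of variables formula,
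\[
\beta(A_w)\le\sum_J\int_{A'}|(P_Jf_w)^*\vol|=\sum_J\int_{P_J(\{|v|\le1\})}\nu_J(w,\eta)\,d\eta,
\]
where $\nu_J(w,\eta)$ counts the points of $A'$ over $\eta$ at which $P_Jf_w$ is a local diffeomorphism. Such points are isolated in the fiber $(P_Jf_w)^{-1}(\eta)$. Hence (S3) bounds $\nu_J(w,\eta)$ independently of $(w,\eta)$.
\end{proof}

\begin{pro}\label{elliptic}
The function
\[
\Phi_0(x)=\pi_0(x)\vol\{l\in\Lg_0/\Lg_0^{w}:|l.w_0|\le1\}
\]
is bounded on $\hr$.
\end{pro}
\begin{proof}
Let $\mathrm H$ be the centralizer of $w_0^2$ in $\Lg_0$. By \eqref{stabilizers} it does not depend on $x$, and $\mathrm H/\Lg_0^w\cong\{\pm y_0\}\times\T_0$ is compact. So the measure of $\Lg_0/\Lg_0^w$ pushes forward to a fixed invariant Radon measure $\mu$ on $\Lg_0/\mathrm H=\Lg_0.w_0^2$.

We compare $\mu$ with $\beta$ at the base point, where $\Omega$ is induced by the form $\langle[w_0^2,a],b\rangle$ on the Lie algebra of $\Lg_0$. The kernel and the image of $\ad x^2$ in this Lie algebra are independent of $x$ and orthogonal for this form. On the kernel the form is $\langle[y_0^2,a],b\rangle$, which is independent of $x$. On the image its Pfaffian has absolute value $c\,\pi_0(x)$, because $\ad w_0^2$ has semisimple part $\ad x_0^2$. Thus $\beta=c\,\pi_0(x)\mu$. Forming $A_{w_0}$ for the group $\Lg_0$, we get
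\[
\Phi_0(x)\le\pi_0(x)\,\mu(A_{w_0})=c^{-1}\beta(A_{w_0}),
\]
and Lemma \ref{volume} applies.
\end{proof}

\section{Orbital integrals for an arbitrary Cartan subspace}\label{sec:general}

We begin with a Jacobian. Jacobians of maps between different vector spaces refer to fixed Lebesgue measures.

\begin{lem}\label{jacobian}
Let $\m\subseteq\s$ be a graded subspace with $\eps\m_\ev=\m_\ev$. Suppose that for all $x\in\hr$ it is stable under $\ad w$ and that $\ad x^2$ is invertible on it. Then $\ad w:\m_\ev\to\m_\od$ is bijective, with Jacobian $c\,|\det(\ad x^2)_{\m_\ev}|^{1/2}$.
\end{lem}
\begin{proof}
The operator $(\ad w)^2=\ad w^2$ has semisimple part $\ad x^2$. So $\ad w$ gives bijections $\m_\ev\to\m_\od$ and $\m_\od\to\m_\ev$, whose Jacobians $J(w)$ and $J'(w)$ have product $|\det(\ad x^2)_{\m_\ev}|$. Two elements $w,w'\in\hr+y_0$ commute. Hence conjugating the operator
\[
\m_\ev\ni a\mapsto\{w,[w',a]\}=ww'a-waw'+w'aw-aw'w
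\]
by $a\mapsto\eps a$, which changes the signs of the two middle terms, interchanges $w$ and $w'$. Taking determinants, $J'(w)J(w')=J'(w')J(w)$. Thus $J/J'$ is constant.
\end{proof}

By Proposition \ref{structure}(c), the lemma applies to $\m=\n$. Although $\n_\ev$ and $\n_\od$ then have the same dimension, the character
\[
\chi(l)=|\det(l)_{\n_\ev}|\,/\,|\det(l)_{\n_\od}|\qquad(l\in\Lg)
\]
need not be trivial. It is the factor missing from \cite[Corollary 25]{MPP}. Let $\K\subseteq\Sg$ be a maximal compact subgroup.

\begin{lem}\label{descent}
For a $\K$-invariant Borel function $\phi\ge0$ and $x\in\hr$,
\[
F_\phi(x)=c\,\Delta(x)\prod_{i=0}^{n+m}\pi_i(x)\int_{\Lg/\Lg^w}\chi(l)\int_{\n_\od}\phi(l.w+\eta)\,d\eta\,dl.
\]
\end{lem}
\begin{proof}
Let $\Ng=\exp\n_\ev$. Then $\Sg=\K\Ng\Lg$, with Haar measure $dk\,dn\,dl$ (see \cite[Theorem 8.32]{K}), and $\Sg^w\subseteq\Lg$. So the last integral in \eqref{F} equals $\int_{\Lg/\Lg^w}\int_\Ng\phi(nl.w)\,dn\,dl$.

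The unipotent group $\Ng$ acts on the affine space $l.w+\n_\od$ and preserves its Lebesgue measure. For $v$ in this space, $v^2\in l.w^2+\n_\ev$. Since $\ad\n_\ev$ raises the roots, $(\ad v)^2=\ad v^2$ is invertible on $\n$, and so $[\n_\ev,v]=\n_\od$. Every $\Ng$-orbit is therefore open, and there is only one. The action is free because $\Sg^{l.w}\subseteq\Lg$. It follows that $n\mapsto nl.w$ is a diffeomorphism onto $l.w+\n_\od$ with constant Jacobian. This is the Jacobian of
\[
\ad(l.w)=l\circ\ad w\circ l^{-1}:\n_\ev\to\n_\od,
\]
which equals $c\,\chi(l)^{-1}\Delta(x)$ by Lemma \ref{jacobian}. Now use \eqref{Delta}.
\end{proof}

Define the positive roots by an element of $\fa$ whose eigenvalues on $\V^1,\dots,\V^{n+m}$ are positive and strictly decreasing. Put
\[
\kappa=d-d'+\iota,\qquad\iota=\begin{cases}-1&\text{for ortho-symplectic pairs,}\\ 1/2&\text{for pairs of type I over $\Ha$,}\\ 0&\text{otherwise.}\end{cases}
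\]
Thus $\kappa=0$ exactly for the pairs of equal size: $(\GL_d(\DD),\GL_d(\DD))$, the unitary pairs with $d=d'$, and the real or complex pairs $(\Og_{2k+1},\Sp_{2k})$, in any signature.

\begin{lem}\label{character}
The character $\chi$ is trivial on $\Lg_0$. On $\Lg_i$, $i\ge1$, it is given by $\chi(g,g')=|\det g/\det g'|^\kappa$.
\end{lem}
\begin{proof}
As an $\Lg$-module, $\n$ is the sum over $i\ge1$ of the graded spaces
\begin{equation}\label{blocks}
\Hom(\V^j,\V^i)\quad(|j|>i),\qquad\Hom(\V^e,\V^i),\qquad\s\cap\Hom(\V^{-i},\V^i),
\end{equation}
where negative indices occur only in type I. The character $\chi$ is trivial on $\Lg^w$, which commutes with the bijection $\ad w:\n_\ev\to\n_\od$. In type II, $\Lg_0\subseteq\Lg^w$. In type I, $\chi$ is trivial on $\Lg_0$ because isometries have determinant $\pm1$.

A positive character of $\GL(\U^i)$ is a power of $|\det|$, and $\Lg^w$ contains the scalars $(t,t)\in\Lg_i$. It remains to evaluate $\chi$ at $(t,1)$ for $t>0$. Let $k=\dim_\DD\U^i$ and $r=\dim_\R\U^i$. The spaces of the first kind in \eqref{blocks} contribute $1$, as each $\V^j$ has even and odd parts of equal dimension. The second space contributes $t^{r(d-d')}$. In the even part of the third, $(t,1)$ moves only the skew-hermitian forms on $\V^{-i}_\ev$. It multiplies them by $t^2$, and they form a space of real dimension $r(k+\iota)/2$. The odd part has real dimension $rk$ and is multiplied by $t$. So the third space contributes $t^{r\iota}$, and $\chi(t,1)=t^{r\kappa}$.
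\end{proof}

For $i\ge1$ let $r_i=\dim_\R\U^i$, and let $\gamma_i=r_i|\kappa|$ if $\Lg_i$ is abelian and $\gamma_i=r_i\max(|\kappa|-1,0)$ if it is not. Define
\[
E_i(t)=\begin{cases}1+\ln^+(1/t)&\text{if $\kappa=0$ and $\Lg_i$ is abelian,}\\ t^{-\gamma_i}&\text{otherwise,}\end{cases}
\]
where $\ln^+=\max(\ln,0)$. The analog of $\Phi_0$ is the following function of $x_i$:
\[
\Phi_i(x)=\pi_i(x)\int_{\{l\in\Lg_i/\Lg_i^w\,:\,|l.x_i|\le1\}}\chi(l)\,dl.
\]

\begin{lem}\label{rankone}
For $i\ge1$ we have $\Phi_i(x)\le CE_i(|x_i|)$ on $\hr$. If $E_i$ is unbounded, then $\liminf_{s\to0+}\Phi_i(sx)/E_i(s)>0$ for each $x\in\hr$.
\end{lem}
\begin{proof}
Let $z=x^2|_{\U^i}\in\FF_i$, so that $|z|$ is comparable to $|x_i|^2$. Then $\pi_i(x)=1$ if $\Lg_i$ is abelian, and $\pi_i(x)=4|\im z|^2\ne0$ otherwise. Write
\[
(g,g').x_i=\begin{pmatrix}0&u\\ v&0\end{pmatrix},
\]
and give this element the operator norm $\max(|u|,|v|)$. We have $uv=gzg^{-1}$ and $|\det u|=c\,|z|^{r_i/2}|\det g/\det g'|$. The same relations hold with $(g,u)$ and $(g',v)$ interchanged, so we may assume $\kappa\ge0$. For fixed $g$ the substitution $g'\mapsto u$ preserves the Haar measure $d^\times u$. Hence, with $Y=gzg^{-1}$,
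\begin{equation}\label{Phi}
\Phi_i(x)=c\,\pi_i(x)\,|z|^{-r_i\kappa/2}\int_{\GL(\U^i)/\FF_i^\times}\int_{|u|\le1,\ |u^{-1}Y|\le1}|\det u|^\kappa\,d^\times u\,dg.
\end{equation}
If $i\le n$, the double integral vanishes for $|z|>1$ and equals $c\int_{|z|}^1t^{r_i\kappa-1}\,dt$ for $|z|\le1$. Both claims follow.

Let $i>n$. Then $r_i=2$, $\kappa$ is an integer, and $d^\times u=|\det u|^{-2}du$. The conjugacy class of $z$ is the hyperboloid
\[
Y=\begin{pmatrix}\re z+p&q+h\\ q-h&\re z-p\end{pmatrix},\qquad(p,q)=\sqrt{h^2-|\im z|^2}\,(\cos\vartheta,\sin\vartheta).
\]
On it $|\im z|\,dg=c\,dh\,d\vartheta$ and $|h|\le|Y|\le|z|+2|h|$.

Suppose $\kappa\ge1$. After rotating $u$, we may assume that $Y$ maps some unit vector to $|Y|e_1$. Then $|u^{-1}Y|\ge|Y|\,|u_2|/|\det u|$, where $u_2$ is the second row of $u$. So the inner integral in \eqref{Phi} is at most
\[
\int_{|u|\le1}|\det u|^{-1}|u^{-1}Y|^{-1/2}\,du\le|Y|^{-1/2}\int_{|u|\le1}|\det u|^{-1/2}|u_2|^{-1/2}\,du\le C|h|^{-1/2}.
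\]
The last integral converges because integration over the first row leaves at most $C|u_2|^{-1}$. The inner integral in \eqref{Phi} vanishes for $|h|>1$. Therefore $\Phi_i(x)\le C|z|^{1-\kappa}$, as required. The case $\kappa=0$ follows from the cases $\kappa=\pm1$, since $1\le t+t^{-1}$ for $t=|\det g/\det g'|$.

For the lower bound let $|z|\le1/16$, and restrict \eqref{Phi} to $|u|\le1$, $|u^{-1}|\le2$ and $|h|\le1/8$. This gives $\Phi_i(x)\ge c\,|\im z|\,|z|^{-\kappa}$.
\end{proof}

\begin{thm}\label{main}
Let $\hs$ be any Cartan subspace. For every $M\ge0$ there are $N$ and $C$ such that
\[
F_N(x)\le C\,\Delta(x)\,(1+|x|)^{-M}\prod_{i=1}^{n+m}E_i(|x_i|)\qquad(x\in\hr).
\]
No unbounded factor $E_j$ can be improved. More precisely, let $x\in\hr$ be small, and let $x(s)$ be obtained from it by replacing $x_j$ with $sx_j$. Then for every $N$,
\[
\liminf_{s\to0+}\frac{F_N(x(s))}{\Delta(x(s))\,E_j(s)}>0.
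\]
\end{thm}
\begin{proof}
Let $Q$ be the product of the unit balls of $\n_\od$ and of the odd parts of the $\fl_i$. If we insert the indicator function of $Q$ on the right hand side of Lemma \ref{descent}, we obtain $c\,\Delta\prod_{i\ge0}\Phi_i$. Choose a $\K$-invariant norm $\|\cdot\|$ on $\sd$ whose unit ball meets $\fl_\od+\n_\od$ inside $Q$, and let $\phi_R$ be the indicator function of the ball of radius $R$. Proposition \ref{elliptic} and Lemma \ref{rankone} give $F_{\phi_1}(x)\le C\Delta(x)\prod E_i(|x_i|)$. By \eqref{F}, $F_{\phi_R}(x)$ is a fixed power of $R$ times $F_{\phi_1}(x/R)$. Hence, for some $A\ge0$,
\[
F_{\phi_R}(x)\le CR^A\,\Delta(x)\prod E_i(|x_i|)\qquad(R\ge1).
\]
The elements of $\hs$ are semisimple, so the spectral radius of $g.w$, which is that of $x$, is at least $c|x|$. Thus $F_{\phi_R}(x)=0$ for $R<c|x|$. Since $(1+\|\cdot\|)^{-N}\le N\int_1^\infty\phi_R\,R^{-N-1}dR$, we conclude that
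\[
F_N(x)\le C\,\Delta(x)\prod E_i(|x_i|)\int_{\max(1,c|x|)}^\infty R^{A-N-1}\,dR.
\]
Any $N>A+M$ gives the estimate.

In the other direction, $(1+\|\cdot\|)^{-N}$ has a positive minimum on $Q$, so $F_N\ge c\,\Delta\prod_{i\ge0}\Phi_i$. If $x$ is small, every $\Phi_i(x)$ is positive. The element $x(s)$ is regular for small $s>0$, and among the $\Phi_i(x(s))$ only the $j$-th depends on $s$. Lemma \ref{rankone} completes the proof.
\end{proof}

\begin{cor}\label{exact}
\textup{(a)} Let $M>0$. The inequality \eqref{original} holds for some $N$ and $C$ if and only if all the $\gamma_i$ vanish. This means that $\hs$ is elliptic, or $\kappa=0$, or $|\kappa|\le1$ and none of $\Lg_1,\dots,\Lg_{n+m}$ is abelian.

\textup{(b)} For every Cartan subspace and every $M\ge0$ there are $N$ and $C$ such that
\[
F_N(x)\le C(1+|x|)^{-M}\prod_{i=1}^n\bigl(1+\ln^+(1/|x_i|)\bigr)\qquad(x\in\hr).
\]
The logarithms may be omitted if $\kappa\ne0$.
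\end{cor}
\begin{proof}
Suppose all the $\gamma_i$ vanish. Then $E_i=1$ for $i>n$, and $(1+t)^{-M}E_i(t)\le CI_M(t)$ for $i\le n$. So \eqref{original} follows from Theorem \ref{main} with $(n+m+1)M$ in place of $M$. If some $\gamma_j>0$, then $F_N/\Delta$ grows at least like $s^{-\gamma_j}$ along $x(s)$, whereas \eqref{original} allows only $\ln(1/s)$. This proves (a).

For (b), consider the factors of $\Delta(x)$ that come from $\Hom(\V^0,\V^i)$ and from the third space in \eqref{blocks}. They depend only on $x_i$. They are homogeneous in $x_i$, of total degree at least $r_i|d-d'|+r_i|\iota|\ge\gamma_i$. Hence $\Delta(x)\prod|x_i|^{-\gamma_i}$ is at most a constant times a power of $1+|x|$, and Theorem \ref{main} applies.
\end{proof}

\section{Almost semisimple elements and the Weyl Harish-Chandra formula}\label{sec:weyl}

An element of $\sd$ is \emph{almost semisimple} if it lies in $\hs+\sd(\V^0)$ for some Cartan subspace. Let $W(\Sg,\hs)$ be the normalizer of $\hs$ modulo $\Sg^{\hs}$. Let $dx^2$ be the pullback to $\hr$, under the square map, of a suitably normalized Lebesgue measure on $\hs^2$. The next statement covers \cite[Theorems 20 and 21]{MPP}. Its proof needs no classification of nilpotent elements.

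\begin{thm}\label{weyl}
The almost semisimple elements contain a non-empty Zariski open subset of $\sd$. The semisimple elements are dense except when the pair is ortho-symplectic with $d$ odd and $d<d'$, in which case they are not. For $\phi$ non-negative or integrable,
\[
\int_{\sd}\phi(v)\,dv=\sum_{\hs}\frac1{|W(\Sg,\hs)|}\int_{\hr}F_\phi(x)\,dx^2,
\]
where $\hs$ runs over representatives of the finitely many conjugacy classes of Cartan subspaces.
\end{thm}
\begin{proof}
Let $k=\min(d,d')$, rounded down to an even number for ortho-symplectic pairs. Any $v\in\sd$ splits $\V$ into a summand where it is nilpotent and one where it is invertible, and these are orthogonal in type I. The even and odd parts of the second summand have a common dimension, which is at most $k$. By Proposition \ref{structure}(a) it equals $k$ for regular semisimple elements. In particular $\sd(\V^0)\ne0$ exactly for the exceptional pairs of the statement.

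Let $\W'$ be the set of $v$ for which this dimension is $k$, the nonzero eigenvalues of $v^2|_{\V_\ev}$ are simple, and $v$ has maximal rank. These conditions say that a coefficient, a discriminant and some minor do not vanish. So $\W'$ is Zariski open, and it contains every $\hr+y_0$. Conversely, the invertible part $x$ of an element $v\in\W'$ is semisimple. By \eqref{A1} its centralizer has the same dimension as that of a regular element, so $x$ is regular. By the rank condition, $v$ is conjugate to $x+y_0$. Thus $\W'$ is the union of the images of the maps
\[
\Psi:\Sg/\Sg^w\times\hr\to\sd,\qquad\Psi(g,x)=g.(x+y_0).
\]
This proves the first two assertions.

Let $\m=[\ft,\s]$ and $x=b\xi$. By \eqref{stabilizers} and \eqref{A1}, the derivative of $\Psi$ at $(1,x)$ is the direct sum of the identity of $\hs$, a fixed isomorphism $\so(\V^0)/\so(\V^0)^{y_0}\to\sd(\V^0)$, and the two maps
\[
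-\ad w:\m_\ev\to\m_\od,\qquad\eps\ft\ni\eps a\mapsto2\eps ab\xi\in\eps\ft\xi.
\]
The first of these has Jacobian $c\,\pi(x)$ by Lemma \ref{jacobian}. The second has Jacobian $c\,|\det(b)_\ft|$. So does the square map $\hs\to\ft$, whose derivative is $b'\xi\mapsto2b\,b'X$. Hence $\Psi$ is a local diffeomorphism that pulls $dv$ back to $\pi(x)\,dg\,dx^2$.

A Cartan subspace is determined by any of its regular elements, by Proposition \ref{structure}. The uniqueness of the Jordan decomposition then shows that non-conjugate Cartan subspaces give disjoint images, and that each non-empty fiber of $\Psi$ is in bijection with $W(\Sg,\hs)$. This group is finite, since it acts freely on $\hr$ and only finitely many elements of $\hs$ have given eigenvalues. Finally, the images are open and $\W'$ has finitely many components by (S3). So there are finitely many classes, and the formula follows.
\end{proof}

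\section*{Appendix A}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

This appendix proves Proposition \ref{structure}. At first let $\xi\in\sd$ be any nonzero semisimple element, and define $\V^0$, $\V^+$, $\U$, $X$, $\B$ and $\T$ as in section \ref{sec:cartan}. On $\V^+=\U\oplus\U$ we have $\xi=\left(\begin{smallmatrix}0&X\\ 1&0\end{smallmatrix}\right)$. So the commutant of $\xi^2$ in $\End(\V)$ is
\[
\End(\V^0)\oplus\mathrm M_2(\B)=\End(\V^0)\oplus\B\oplus\eps\B\oplus\B\xi\oplus\eps\B\xi.
\]
In type I, $\V^0\perp\V^+$ and the form on the second copy of $\U$ is $(\xi u,\xi u')=(u,Xu')$. Both copies therefore induce the same involution on $\B$, and $b\xi+\eps b'\xi$ lies in $\sd$ exactly when $b^*=b$ and $b'^*=-b'$. Putting $\fc=\B\xi\cap\sd$, we obtain in both types
\begin{equation}\label{A1}
\begin{gathered}
\Sg^{\xi^2}=\Sg(\V^0)\times\T\times\T,\qquad\Sg^\xi=\Sg(\V^0)\times\diag\T,\\
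\sd^{\xi^2}=\sd(\V^0)\oplus\fc\oplus\eps\ft\xi.
\end{gathered}
\end{equation}
From now on $\xi$ is regular.

(a) Suppose $y\in\sd(\V^0)$ is nonzero and semisimple. Then $y^2\ne0$, so $[\so(\V^0),y]\ne0$ by \eqref{invariance}. For small $t\ne0$ the semisimple element $\xi+ty$ has centralizer $\Sg(\V^0)^y\times\diag\T$, of smaller dimension than $\Sg^\xi$. So there is no such $y$.

Let $k=2$ for ortho-symplectic pairs and $k=1$ otherwise. Suppose both parts of $\V^0$ have dimension at least $k$. Then $\V^0$ has a graded summand $\V'$, non-degenerate in type I, with both parts of dimension $k$. The space $\sd(\V')$ contains an element $y$ invertible on $\V'$. Its square is semisimple, as are all elements of $\DD$ and of $\mathfrak o_2$. Hence $y$ is semisimple, a contradiction. So one part of $\V^0$ has dimension less than $k$, which gives (a).

(b) Choose a Cartan subalgebra of $\so(\V^+)|_\U$ containing $X$, and in it a regular element $X'$ close to $X$. The binomial series defines $b=(X'X^{-1})^{1/2}\in\B$, with $b^*=b$ in type I. Then $b\xi\in\sd$ is semisimple and $(b\xi)^2|_\U=X'$. Comparing \eqref{A1} for $\xi$ and for $b\xi$, we see that $X$ is regular. An invertible regular semisimple element of a classical Lie algebra has simple eigenvalues. So $\B$ is a product of fields.

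An element that anticommutes with $\xi$ commutes with $\xi^2$. By \eqref{A1}, the anticommutant of $\xi$ is therefore $\sd(\V^0)\oplus\eps\ft\xi$. Since $\B$ is commutative, $\fc\subseteq\hs$. Conversely, an element of $\hs$ anticommutes with $\eps X\xi$ and with $\eps X^{-1}\xi$, so it commutes with their product $-\xi^2$. Modulo $\fc$ it is then of the form $y+\eps a\xi$, with $y\in\sd(\V^0)$ and $a\in\ft$. This element lies both in $\hs$ and in the anticommutant of $\xi$, so its square $y^2-a^2X$ is zero. Hence $a=0$, and $y=0$ by (a). Thus $\hs=\fc$. The products $b\xi\cdot b'\xi=bb'X$ of its elements span $\ft$.

(c) Let $x=b\xi\in\hs$. If $x^2|_\U=b^2X$ has simple nonzero eigenvalues, its commutant is commutative and contains $\B$, so it equals $\B$. Then $x$ and $x^2$ have the same centralizers as $\xi$ and $\xi^2$. This shows that $x$ is regular and gives the stated formulas.

Conversely, let $x$ be regular, and let $e\in\B$ be the projection onto the kernel of $b$ in $\U$. Then $e\xi$ is a semisimple element of $\sd(\ker x)$, so it vanishes by the proof of (a). Hence $b$ is invertible, and (b) applied to $x$ shows that the eigenvalues of $x^2|_\U$ are simple. \qed

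\end{document}
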